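\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\td}{\operatorname{td}}
\let\le\leqslant
\let\ge\geqslant

\title{Treedepth vs circumference without blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briański, Joret, Majewski, Micek, Seweryn, and Sharma (2023) proved that in a
$2$-connected graph of treedepth $d$, every edge lies on a cycle of length at
least $d$. We give a simpler proof of this theorem. It is a single short
induction, makes no use of blocks or block trees, and needs nothing about
treedepth beyond its definition.
\end{abstract}

\maketitle

\section{Introduction}

Graphs without long cycles have a tree-like structure. Birmelé~\cite{B03} showed
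that a graph whose longest cycle has length $c$, that is, a graph of
\emph{circumference} $c$, has treewidth less than $c$. This paper gives a simpler
proof of the following strengthening of his result.

\begin{theorem}[Briański, Joret, Majewski, Micek, Seweryn, and Sharma~\cite{BJM23}]
\label{thm:main}
  Every edge of a $2$-connected graph $G$ lies on a cycle of length at least
  $\td(G)$. In particular, $\td(G)$ does not exceed the circumference of $G$.
\end{theorem}

Here, $\td(G)$ is the \emph{treedepth} of $G$. It is the least $d\ge 0$ for which
there is a rooted forest on $V(G)$, with at most $d$ vertices on each root-to-leaf
path, such that every edge of $G$ joins a vertex to one of its ancestors.
See~\cite{NOdM} for background.

Complete graphs attain equality in Theorem~\ref{thm:main}. The earlier bounds on
treedepth, which come from the work of Dirac~\cite{D52} and of Marshall and
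Wood~\cite{MW15}, were quadratic in the circumference. Recently, Shan~\cite{S26}
and Segal and Verstraete~\cite{SV26} used the linear bound to prove a conjecture
from 1993 on long cycles in tough graphs.

The only previous proof that we know of is the original one, which consists of two
inductions. The first~\cite[Lemma~3]{BJM23} runs over the block tree of a connected
graph and, by gluing rooted forests together, finds a sequence of blocks whose
treedepths have a large sum. The second~\cite[Lemma~4]{BJM23} takes such a sequence
in $G-b$, prolongs it to a leaf block, and routes a long $a$--$b$ path through it.

From~\cite{BJM23} we keep the idea of working with $a$--$b$ paths, deleting $b$,
and joining paths at a cutvertex of what remains. (A similar scheme is familiar
from proofs of the Erdős--Gallai theorem~\cite{EG59} on long paths with prescribed
ends.) We make two changes. First, the induction is over all graphs: parts that
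hang on a single vertex are allowed, and their treedepth enters the bound as an
additive term $t$. Thus we never have to restore $2$-connectivity by passing to
blocks. Second, we replace $b$ by a vertex $x$ for which the longest $a$--$x$ path
is as \emph{short} as possible. With this choice, the decrease in path length pays
for the increase in $t$. The outcome is Lemma~\ref{lem:main} below. For
$2$-connected graphs and $t=0$, its statement is implicit in~\cite{BJM23} and is
recorded in~\cite[Lemma~3.1]{SV26}. Our proof uses none of the results cited above.

\section{Preliminaries}

Graphs are finite and simple, and the \emph{length} of a path counts its edges. A
graph is \emph{$2$-connected} if it has at least three vertices and deleting at
most one vertex always leaves a connected graph. A \emph{neighbor} of a set
$S\subseteq V(G)$ is a vertex outside $S$ that is adjacent to a vertex of $S$. We
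call $S$ \emph{pendant} in $G$ if it has at most one neighbor in $G$.

The graph with no vertices has treedepth $0$, and all other graphs have positive
treedepth. We need two immediate consequences of the definition. If all components
of $G$ have treedepth at most $d$, then so does $G$ (take the union of their
forests). Also, $\td(G)\le 1+\td(G-x)$ for each vertex $x$ (make $x$ the parent of
all roots of a forest for $G-x$).

\section{The Proof}

\begin{lemma}\label{lem:main}
  Let $a$ and $b$ be distinct vertices of a graph $G$, and let $k\ge 1$ and
  $t\ge 0$ be integers such that
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{it:paths} every $a$--$b$ path in $G$ has length at most $k$, and
    \item\label{it:pendant} $\td(G[S])\le t$ for every set
      $S\subseteq V(G)\setminus\{a,b\}$ that is pendant in $G$.
  \end{enumerate}
  Then $\td(G-\{a,b\})\le k+t-1$.
\end{lemma}

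\begin{proof}
  We use induction on $k$, for all $G$, $a$, $b$, and $t$ at once. It suffices to
  show that $\td(H)\le k+t-1$ for each component $H$ of $G-\{a,b\}$. If $V(H)$ is
  pendant in $G$, this follows from~\ref{it:pendant}. So assume that both $a$ and
  $b$ have a neighbor in $H$. By~\ref{it:paths}, this is impossible for $k=1$,
  which settles the base case.

  The graph $G'=G[V(H)\cup\{a\}]$ is connected. For $v\in V(H)$, let $\ell(v)$ be
  the length of a longest $a$--$v$ path in $G'$. Choose $x\in V(H)$ with $\ell(x)$
  minimum, and let $j=\ell(x)$. A neighbor $v$ of $b$ in $H$ has $\ell(v)+1\le k$
  by~\ref{it:paths}, so $1\le j\le k-1$.

  We claim that every set $S\subseteq V(G')\setminus\{a,x\}$ that is pendant in
  $G'$ satisfies
  \[
    \td(G[S])\le t', \qquad\text{where } t'=(k-j)+t-1\ge 0.
  \]
  We may assume that $S$ is nonempty. Since $H$ is connected and $x\notin S$, the
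  set $S$ has a neighbor $y$ in $H$. This is its only neighbor in $G'$, so all its
  neighbors in $G$ lie in $\{y,b\}$. Let $G''=G[S\cup\{y,b\}]$, and let $P$ be an
  $a$--$y$ path in $G'$ of length $\ell(y)\ge j$. The path $P$ avoids $S$, as it
  could enter $S$ only from its last vertex $y$. Hence $P$ followed by any
  $y$--$b$ path in $G''$ is an $a$--$b$ path in $G$, and so every $y$--$b$ path in
  $G''$ has length at most $k-j$. Each subset of $S$ has the same neighbors in
  $G''$ as in $G$, so~\ref{it:pendant} holds for $G'',y,b$ with the same $t$. The
  induction hypothesis for $G'',y,b$, with parameters $k-j$ and $t$, now gives the
  claim.

  By the definition of $j$ and the claim, the induction hypothesis also applies to
  $G',a,x$, with parameters $j$ and $t'$. Since $G'-\{a,x\}=H-x$, we obtain
  \[
    \td(H)\le 1+\td(H-x)\le j+t'=k+t-1. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
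  Given an edge $ab$ of $G$, take a longest $a$--$b$ path $P$, and let $k$ be its
  length. No nonempty set $S\subseteq V(G)\setminus\{a,b\}$ is pendant, for
  otherwise deleting at most one vertex would separate $S$ from $a$ or from $b$.
  Thus Lemma~\ref{lem:main} applies with $t=0$ and gives $\td(G-\{a,b\})\le k-1$.
  As $G$ has a third vertex, this forces $k\ge 2$. Therefore $P$ and the edge $ab$
  form a cycle, and its length is
  \[
    k+1\ge \td(G-\{a,b\})+2\ge \td(G). \qedhere
  \]
\end{proof}

\begin{thebibliography}{9}

\bibitem{B03}
E.~Birmelé.
\newblock Tree-width and circumference of graphs.
\newblock {\em J. Graph Theory}, 43:24--25, 2003.

\bibitem{BJM23}
M.~Briański, G.~Joret, K.~Majewski, P.~Micek, M.~T. Seweryn, and R.~Sharma.
\newblock Treedepth vs circumference.
\newblock {\em Combinatorica}, 43:659--664, 2023. arXiv:2211.11410.

\bibitem{D52}
G.~A. Dirac.
\newblock Some theorems on abstract graphs.
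\newblock {\em Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{EG59}
P.~Erdős and T.~Gallai.
\newblock On maximal paths and circuits of graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{MW15}
E.~A. Marshall and D.~R. Wood.
\newblock Circumference and pathwidth of highly connected graphs.
\newblock {\em J. Graph Theory}, 79:222--232, 2015. arXiv:1309.7683.

\bibitem{NOdM}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\newblock {\em Sparsity: Graphs, Structures, and Algorithms}.
\newblock Springer, 2012.

\bibitem{SV26}
L.~Segal and J.~Verstraete.
\newblock Logarithmic circumference in tough graphs.
\newblock arXiv:2609.16083, 2026.

\bibitem{S26}
S.~Shan.
\newblock Long cycles in 2-connected tough graphs.
\newblock arXiv:2609.12135, 2026.

\end{thebibliography}

\end{document}
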